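# The Critical Infection among Random Walks Dies Out in Dimensions $d=1$ and $d\ge5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an infection with recovery carried by a Poisson system of independent random walks on $\mathbb Z^d$ with density $\rho$. Particles that share a site infect each other instantly, and an isolated infected particle heals at rate $\delta\in(0,\infty]$. The model is known to have a critical density $\rho_c(\delta)\in(0,\infty)$. For $d=1$ and for every $d\ge5$, we prove that the infection dies out almost surely at $\rho=\rho_c(\delta)$, and that the survival probability is continuous in $(\rho,\delta)$. This extends the theorem of Bezuidenhout and Grimmett to a conservative environment with polynomially decaying correlations. The usual tool for such environments, sprinkling, is not available at criticality. We replace it by a decoupling inequality and a restart argument, both of which leave the density unchanged.

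## 1. Introduction

Kesten and Sidoravicius [12, 13, 14] began the rigorous study of infections carried by independent random walks. In [13] they allowed recovery and found a transition between extinction and survival. Baldasso and Stauffer [2] studied the version with instantaneous transmission. Baldasso, Hilário and Ornelas [1] recently showed that this version has a non-trivial critical density for every healing rate, even when the walks interact through a zero-range process. These works concern the two sides of the critical curve. They leave open what happens on the curve, and hence whether the transition is continuous. We answer this question for independent walks in dimension one and in all dimensions above four.

The model is that of [2], and that of [1] with rate function $g(n)=n$. Each site of $\mathbb Z^d$ initially holds an independent Poisson($\rho$) number of particles, which perform independent rate-one simple random walks. A healthy particle becomes infected as soon as it shares a site with an infected one. An infected particle that is alone heals at rate $\delta$, and at once if $\delta=\infty$. Initially only the particles at the origin are infected.

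Let $\theta(\rho,\delta)$ be the probability that infected particles are present at all times, and set
$$\rho_c(\delta)=\inf\{\rho:\theta(\rho,\delta)>0\}.$$
By [1, Theorem 1.3], $0<\rho_c(\delta)<\infty$ for every $\delta\in(0,\infty]$.

**Theorem 1.1.** *Let $d=1$ or $d\ge5$. For every $\delta\in(0,\infty]$, the infection dies out almost surely at density $\rho_c(\delta)$.*

This follows from a stronger statement.

**Theorem 1.2.** *Let $d=1$ or $d\ge5$. The function $\theta$ is continuous on $(0,\infty)\times(0,\infty]$.*

In particular, at a fixed density the infection also dies out at the critical healing rate, whenever that rate is positive and finite. Our proofs do not cover $d\in\{2,3,4\}$, nor zero-range processes with non-linear $g$.

One ingredient holds in all dimensions. A *box* is the product of a finite lattice box and a compact time interval. For a box $B$, let $W_B$ be the set of trajectories that visit $B$. Let $\mathcal G_B$ be the $\sigma$-field generated by the part of a trajectory that lies in $B$. With $\nu$ the trajectory measure defined in Section 2, put
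$$\kappa(B,B')=\operatorname*{ess\,sup}_{W_B}\ \nu(W_{B'}\mid\mathcal G_B).$$
An event is *supported in $B$* if it depends only on the parts of the trajectories in $B$ and on the healing marks in $B$. It is *decreasing* if it is preserved by removing particles and by adding healing marks.

**Theorem 1.3** (Decoupling without sprinkling). *Let $B_1,\dots,B_m$ be disjoint boxes with $\sum_{j\ne i}\kappa(B_i,B_j)\le\kappa\le1$ for every $i$. If $A_i$ is a decreasing event supported in $B_i$ for each $i$, then*
$$\mathbb P(A_1\cap\dots\cap A_m)\le\prod_{i=1}^m\mathbb P(A_i)^{1/(1+\kappa)}.$$

The density is the same on both sides, and there is no additive error.

### 1.1. Motivation and background

Bezuidenhout and Grimmett [5] proved that the critical contact process dies out. Their method was extended to attractive spin systems [4] and to contact processes in environments that refresh independently at each site [24, 25]. In those models the past is forgotten exponentially fast. Here particles are conserved, and a density fluctuation of width $L$ persists for a time $L^2$.

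Renormalization schemes for conservative environments commonly deal with this memory by changing the density slightly at each scale [1, 3, 6, 11]; see [10] for Brownian particles. An argument that must first raise the density cannot decide what happens at $\rho_c$.

The critical problem for Bernoulli percolation was settled only recently [20]. The gluing inequalities proposed in [15] and now available in that setting (see [21]) concern independent edges, and we do not use them. In our model a single particle affects connections at arbitrarily distant times.

In physics, models of this type are called diffusive epidemic processes. When healthy and infected particles diffuse at the same rate, field theory predicts a continuous transition with upper critical dimension four [16, 26]; see [22] for the debate on unequal rates. We know of no earlier proof of continuity for such a model.

We borrow several ideas. Seeds, steering and the use of the FKG inequality come from [5]. Planar crossing arguments for oriented models appear in [8, 9], multi-scale density conditions in [12, 13], and soft local times in [23]. Theorem 1.3 is a several-function relative of the restricted hypercontractivity of Nourdin, Peccati and Yang [19]. Related Gaussian inequalities are found in [7, 18].

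### 1.2. Sketch of the proofs

In both cases we show that survival implies a finite-volume condition which in turn forces survival, at the same parameters.

*Dimension one.* By Theorem 1.3, it suffices that boxes of width about $L$ and duration about $L^2$ be crossed with high probability, both in space and in time. Survival gives no direct relation between the two scales. We show that if either crossing falls short of the diffusive scale, then it improves by a large factor at the next scale. It must therefore reach the diffusive scale.

*Dimensions $d\ge5$.* The construction of [5] restarts the process from seeds whose positions depend on the environment. A time $u$ after such a restart, the actual particles contain a fresh equilibrium system, except for a fraction of order roughly $u^{-d/4}$. A single infection path meets only about $u$ particles between times $u$ and $2u$. When $d>4$, it is therefore unlikely ever to need a missing particle.

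### About constants

The letters $c,C$ denote positive constants that may change from line to line. They may depend on $d$ and on parameters fixed in the statement at hand, and are locally uniform in $\rho$. We write $\|x\|$ for the supremum norm and $\Lambda_r=\{x\in\mathbb Z^d:\|x\|\le r\}$.

## 2. The random walks and the infection process

### 2.1. Trajectories, healing marks and infection paths

A *curve* is a càdlàg map from a time interval to $\mathbb Z^d$ with nearest-neighbour jumps. Let $\nu$ be the measure on curves $w:\mathbb R\to\mathbb Z^d$ under which $w(0)$ follows the counting measure and $w$ evolves, forwards and backwards, as two independent rate-one walks. It is invariant under translations, lattice symmetries and time reversal.

The particles form a Poisson process $\omega$ with intensity $\rho\nu$, and $\eta_t(x)$ is the number of them at $x$ at time $t$. Each site carries an independent Poisson process of *healing marks* of rate $\delta$. If $\delta=\infty$, every time is a mark. We write $\mathcal F_t$ for the history up to time $t$. The system is ergodic under spatial shifts and under time shifts.

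**Definition 2.1.** A curve $\gamma$ is an *infection path* if

1. each jump of $\gamma$ is also the jump of a particle;
2. $\eta_t(\gamma(t))\ge1$ for all $t$;
3. $\eta_t(\gamma(t))\ge2$ whenever $t$ is a mark at $\gamma(t)$.

These are the genealogical paths of [1]. They may be restricted and concatenated. Given an initial set of sites, a space-time point is *infected* if an infection path joins that set to it. The set *survives up to time $T$* if some point is infected at time $T$. Let $\theta_T$ be the probability that $\{0\}$ survives up to time $T$, so that $\theta_T\downarrow\theta$.

The existence of an infection path in a given set of curves is an increasing event. The Harris–FKG inequality [17, Theorem 20.4] gives, for decreasing events,
$$\mathbb P(A_1\cap\dots\cap A_m)\ge\mathbb P(A_1)\cdots\mathbb P(A_m).\tag{2.1}$$
So if $m$ increasing events have equal probabilities and their union fails with probability $q$, then each fails with probability at most $q^{1/m}$. We call this the *square-root trick*.

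### 2.2. Bounds for the particle system

The next two lemmas are proved in Appendix A.

**Lemma 2.2.** *Fix $\beta\in(0,1)$. With probability at least $1-Ce^{-R^c}$, uniformly in $\delta$, the following hold.*

1. *At most $R^\beta$ particles visit $\{x\}\times[s,s+1]$, for each $(x,s)\in\Lambda_R\times[0,R]$.*
2. *No infection path starting in $\Lambda_R\times[0,R]$ makes more than $R^\beta$ jumps in its first unit of time.*
3. *If $I\subset[0,R]$ is an interval of length $t\ge R^\beta$, no particle that visits $\Lambda_R$ during $I$ moves more than $t^{0.55}$ during $I$.*

In particular, only finitely many infection paths of a given duration leave a given point. By König's lemma, survival is equivalent to the existence of an infinite infection path.

**Lemma 2.3.** *The probability of an event supported in a box is continuous on $(0,\infty)^2$, and is continuous in $\rho$ when $\delta=\infty$. The probability that a finite set survives up to a time $T>0$ is continuous on $(0,\infty)\times(0,\infty]$.*

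### 2.3. Reduction to a uniform estimate

**Proposition 2.4.** *Let $d=1$ or $d\ge5$, and suppose $\theta(\rho_0,\delta_0)>0$. Then $\theta_T\to\theta$ uniformly on a neighbourhood of $(\rho_0,\delta_0)$. The neighbourhood is taken in $(0,\infty)^2$ if $\delta_0<\infty$, and in $(0,\infty)\times\{\infty\}$ otherwise.*

*Proof of Theorems 1.1 and 1.2.* By Lemma 2.3, $\theta=\inf_T\theta_T$ is upper semicontinuous, hence continuous wherever it vanishes. At a point where $\theta>0$ and $\delta_0<\infty$, continuity follows from Proposition 2.4. If $\delta_0=\infty$, the proposition gives continuity of $\theta(\cdot,\infty)$, and the bound $\theta(\rho,\delta)\ge\theta(\rho,\infty)$ gives lower semicontinuity in both variables. Theorem 1.1 follows because $\theta(\cdot,\delta)$ vanishes on the non-empty interval $(0,\rho_c(\delta))$. ∎

## 3. Decoupling without sprinkling

### 3.1. Proof of Theorem 1.3

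The marks in different boxes are independent. By Jensen's inequality, it is enough to prove the bound with the marks fixed.

Let $r=1+\kappa$ and $G_i=\mathbf 1_{A_i}+\epsilon$, with $\epsilon>0$. For $t\in[0,1]$, let $\omega_t$ be a Poisson process with the finite intensity $t\rho\nu|_W$, where $W=\bigcup_iW_{B_i}$. Define
$$G_{i,t}(\xi)=\mathbb E\,G_i(\xi+\omega_{1-t}),\qquad \Phi(t)=\mathbb E\prod_iG_{i,t}(\omega_t)^{1/r}.$$
Each $G_{i,t}$ is positive and decreasing. Adding a trajectory $w$ to $\omega_t$ therefore multiplies $G_{i,t}(\omega_t)$ by $(1-a_i(w))^r$, where $a_i$ takes values in $[0,1]$, is $\mathcal G_{B_i}$-measurable, and vanishes outside $W_{B_i}$.

We differentiate with the formula $\frac{d}{dt}\mathbb EF(\omega_t)=\rho\int_W\mathbb E[F(\omega_t\cup\{w\})-F(\omega_t)]\,\nu(dw)$, valid for bounded $F$ [17, Chapter 19]. This gives
$$\Phi'(t)=\rho\,\mathbb E\Big[\prod_iG_{i,t}(\omega_t)^{1/r}\int_W\Big(\prod_i(1-a_i)-1+\sum_i\frac{1-(1-a_i)^r}{r}\Big)d\nu\Big].$$
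Now
$$\prod_i(1-a_i)-1\le-\sum_ia_i+\sum_{i<j}a_ia_j,\qquad \frac{1-(1-a)^r}{r}=\int_0^a(1-u)^\kappa du\le a-\frac\kappa2a^2.$$
Moreover $2a_ia_j\le a_i^2\mathbf 1_{W_{B_j}}+a_j^2\mathbf 1_{W_{B_i}}$. Conditioning on $\mathcal G_{B_i}$ in the terms containing $a_i^2$, we obtain
$$\sum_{i<j}\int a_ia_j\,d\nu\le\frac\kappa2\sum_i\int a_i^2\,d\nu.$$
Thus $\Phi'\le0$, and $\mathbb E\prod_iG_i^{1/r}=\Phi(1)\le\Phi(0)=\prod_i(\mathbb EG_i)^{1/r}$. Let $\epsilon\downarrow0$. ∎

### 3.2. Decoupling geometry

**Lemma 3.1.** *Let $B,B'$ be boxes.*

(a) *If their spatial distance is at least $h\ge2$, and both time intervals lie in an interval $I$ of length $\tau$, then $\kappa(B,B')\le4\tau/h^2$.*

(b) *If their time intervals are at distance at least $\tau$, and $B'$ has sides at most $r\ge1$ and duration at most $r^2$, then $\kappa(B,B')\le Cr/\sqrt\tau$.*

*Proof.* It suffices to prove each bound after conditioning on a $\sigma$-field larger than $\mathcal G_B$.

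(a) We may assume $B\subset\{x_1\le0\}$ and $B'\subset\{x_1\ge h\}$. Condition on $\min(w_1,1)$ and on the other coordinates of $w$, throughout $I$. The remaining randomness consists of the pieces of $w_1$ in $[1,\infty)$, whose durations sum to at most $\tau$. Possibly after time reversal, a piece of duration $t$ is a walk started at $1$, conditioned to stay positive, and perhaps conditioned to end at $1$.

Let $Y$ be the birth-and-death chain that jumps from $x$ to $x\pm1$ at rate $(x\pm1)/(2dx)$. The law of the piece is that of $Y$ reweighted by $\phi(Y_t)$, where $\phi(y)$ is $1/y$ or $\mathbf 1_{\{y=1\}}$. Since $\phi$ is non-increasing, so is $x\mapsto E_x\phi(Y_s)$. The reweighting therefore lowers the upward rates and raises the downward ones.

The generator of $Y$ maps $x^2$ to $3/d$. Hence the square of the piece, minus three times the elapsed time, is a supermartingale. The piece reaches $h$ with probability at most $3t/(h^2-1)$. Summing over the pieces proves (a).

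(b) By reversibility, assume that $B'$ is the later box, and condition on $w$ up to the final time of $B$. A walk that visits $B'$ is, with probability at least $1/2$, within distance $Cr$ of it at its final time. The latter event has probability at most $Cr/\sqrt\tau$. ∎

**Corollary 3.2.** *There is $K=K(d)$ with the following property. Let $B,B'$ have sides at most $r\ge1$ and durations at most $r^2$. Suppose their spatial distance is at least $Kr$ or their temporal distance is at least $Kr^2$. Then decreasing events $A,A'$ supported in them satisfy*
$$\mathbb P(A\cap A')\le(\mathbb P(A)\mathbb P(A'))^{3/4}.$$

*Proof.* Use (b) if the temporal distance is at least $Kr^2$, and otherwise use (a) with $\tau=(K+2)r^2$. For large $K$, Theorem 1.3 applies with $\kappa=1/3$. ∎

## 4. Dimension one

### 4.1. Crossing events

Almost surely no two particles jump simultaneously, so two infection paths cannot change order without meeting. Consequently, *the pointwise maximum and minimum of two infection paths on the same time interval are infection paths*.

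A *vertical crossing* of a box is an infection path inside it from its bottom to its top. Left-right and right-left crossings are defined similarly. Let $v(L,T)$ be the probability that $[0,L]\times[0,T]$ has no vertical crossing. Let $h(L,T)$ be the probability that it lacks at least one of the two horizontal crossings.

**Lemma 4.1** (Chains). *Call an event elementary if it asks for a vertical crossing of a translate of $[0,L]\times[0,2S]$, or for both horizontal crossings of a translate of $[0,2L]\times[0,S]$. Let $N\ge2$.*

(a) *A vertical crossing of $[0,L]\times[0,NS]$ is implied by at most $N$ elementary events of each kind, located in $[0,2L]\times[0,NS]$.*

(b) *Each horizontal crossing of $[0,NL]\times[0,NS]$ is implied by at most $N$ elementary events of each kind, located in that box.*

*Proof.* For (a), take vertical crossings of $[0,L]\times[jS,(j+2)S]$, and horizontal crossings in each time window where two consecutive ones overlap. If these two do not meet, one of the horizontal crossings meets first the earlier and then the later one.

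For (b), take left-right crossings of $[jL,(j+2)L]\times[jS,(j+1)S]$. Join consecutive ones by vertical crossings of $[(j+1)L,(j+2)L]\times[jS,(j+2)S]$. The other direction is symmetric. ∎

### 4.2. A finite-size criterion

Set $p(L)=v(L,2L^2)+h(2L,L^2)$.

**Proposition 4.2.** *There is $\varepsilon_*>0$ such that, for each $L_0$, we have $\theta_T\to\theta$ uniformly over the parameters with $p(L_0)<\varepsilon_*$.*

*Proof.* Fix a large integer $\lambda$, and use Lemma 4.1 with $S=L^2$. A vertical crossing of $[0,\lambda L]\times[0,2\lambda^2L^2]$ can be built from either of two chains at spatial distance $(\lambda-4)L$. Each horizontal crossing of $[0,2\lambda L]\times[0,\lambda^2L^2]$ can be built from either of two chains at temporal distance $(\lambda^2-4\lambda)L^2$.

If a crossing is missing, an elementary event fails in both chains. Corollary 3.2 and a union bound give
$$p(\lambda L)\le C_0\,p(L)^{3/2},$$
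with $C_0$ independent of $\rho$ and $\delta$. Take $\varepsilon_*=(2C_0)^{-2}$ and $L_j=\lambda^jL_0$. Then $p(L_j)\le2^{-j}\varepsilon_*$.

By Lemma 4.1, with probability at least $1-C2^{-j}$ there are

- vertical crossings of both $[L_j,2L_j]\times[0,2L_{j+1}^2]$ and its mirror image;
- a left-right crossing of $[-2L_j,2L_j]\times[L_j^2,2L_j^2]$.

Suppose an infection path from the origin lasts until time $2L_j^2$. Either it meets one of the vertical crossings, or it stays between them. In the second case the left-right crossing meets it, and afterwards meets the right vertical crossing. In both cases the infection survives up to time $2L_{j+1}^2$. Hence $\theta_{2L_j^2}-\theta_{2L_{j+1}^2}\le C2^{-j}$. ∎

For the rest of the section, fix parameters with $\theta>0$. We prove that $p(L)\to0$. Let $q_n$ be the probability that no infinite infection path starts in $\Lambda_n$ at time $0$. By ergodicity, $q_n\to0$.

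### 4.3. Vertical crossings

**Lemma 4.3.** *For all $K\ge1$ and $\varepsilon>0$ there is an integer $k\ge2$ such that, for large $L$ and $0<T\le L^2$,*
$$v(L,T)\le\tfrac12\quad\Longrightarrow\quad v(kL,Kk^2T)\le\varepsilon.$$

*Proof.* Given an integer $M$, put
$$\ell=11ML,\quad w=3\ell,\quad k=200M,\quad S=T/2,\quad N=\lceil2Kk^2\rceil.$$
Place $M$ translates of $[0,L]\times[0,T]$ in $[0,\ell]\times[0,T]$, with gaps $10L$. Lemma 3.1(a) and Theorem 1.3 with $\kappa=1$ give $v(\ell,2S)\le2^{-M/2}$. Choose $M$ with $N2^{-M/2}\le\varepsilon/2$. Then choose $n$ with $3Nq_n^{1/6}\le\varepsilon/2$, and let $L\ge Nn$.

An infinite path from $\Lambda_n$ either reaches $w$ by time $S$, or reaches $-w$ by time $S$, or stays in $(-w,w)$ until time $S$. By (2.1), the existence of a path of one of these three kinds has probability at least $1-q_n^{1/3}$.

*Case 1: this holds for one of the first two kinds.* By symmetry it holds for both, so $h(2\ell,S)\le2q_n^{1/3}$. Lemma 4.1(a) gives $v(\ell,NS)\le N(2^{-M/2}+2q_n^{1/3})\le\varepsilon$.

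*Case 2: it holds for the third kind.* By the square-root trick, we may also prescribe the sign of the position at time $S$, with failure probability at most $q_n^{1/6}$. Let $y_j=w+jn$. Outside an event of probability $q_n+2Nq_n^{1/6}\le\varepsilon$, there is an infinite path $\gamma$ from $\Lambda_n$, and for each $j<N$ there are infinite paths $\gamma_j^\pm$ with the following properties:

- $\gamma_j^\pm$ starts in $\pm y_{j+1}+\Lambda_n$ at time $jS$;
- it stays within distance $w$ of $\pm y_{j+1}$ until time $(j+1)S$;
- $\pm\gamma_j^\pm((j+1)S)\le y_{j+1}$.

Suppose $|\gamma(jS)|\le y_j$. From time $jS$ onwards, replace $\gamma$ by $\max(\gamma_j^-,\min(\gamma,\gamma_j^+))$. This does not change its position at time $jS$. The new path is infinite, stays in $[-3w,3w]$ until time $(j+1)S$, and satisfies $|\gamma((j+1)S)|\le y_{j+1}$. By induction, $v(6w,NS)\le\varepsilon$.

In both cases the lemma follows, since $6w\le kL$ and $NS\ge Kk^2T$. ∎

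**Corollary 4.4.** *For every $K$, $v(L,KL^2)\to0$ as $L\to\infty$.*

*Proof.* We have $v(L,1)\le1/2$ for large $L$. Iterate Lemma 4.3 with $K=2$ and $\varepsilon=1/2$. The ratio $T/L^2$ doubles at each step until it reaches $1$. By monotonicity, $v(L,L^2/k^2)\le1/2$ for all large $L$. One more application of the lemma, with $K$ large and $\varepsilon$ small, finishes the proof. ∎

### 4.4. Horizontal crossings

Let $R(x,s;y,t)$ be the event that an *infinite* infection path starts in $(-\infty,x]$ at time $s$ and is in $[y,\infty)$ at time $t$. Write $e(a,T)=\mathbb P(R(0,0;a,T)^c)$. Then $h(a,T)\le2e(a,T)$. Taking the maximum of two paths shows that
$$R(x,s;y,t)\cap R(y,t;z,u)\subset R(x,s;z,u).\tag{4.1}$$
The square-root trick, applied to paths from $[-2n,0]$, gives
$$e(-n,t)\le q_n^{1/2}\qquad\text{for all }t\ge0.\tag{4.2}$$

**Lemma 4.5.** *For every $a$, we have $e(a,T)\le1/2$ for all large $T$.*

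*Proof.* Choose $n$ with $(1-q_n^{1/2})^2\ge3/4$. The events $A_i=R(-n,i;a+n,i+1)$ form a stationary sequence. Their probability $\alpha$ is positive by the FKG inequality: use a path from $(-n,i)$ to $(a+n,i+1)$ and an infinite path from the latter point.

Let $T\ge M+1$, $E=R(0,0;a,T)$ and $1\le i\le M$. By (4.1),
$$R(0,0;-n,i)\cap A_i\cap R(a+n,i+1;a,T)\subset E\cap A_i.$$
The FKG inequality and (4.2) give $\mathbb P(E\cap A_i)\ge3\alpha/4$. Averaging over $i$,
$$\alpha\,\mathbb P(E)\ge\frac{3\alpha}4-\mathbb E\Big|\frac1M\sum_{i=1}^M\mathbf 1_{A_i}-\alpha\Big|.$$
The last term tends to $0$ as $M\to\infty$, by the ergodic theorem. ∎

**Lemma 4.6.** *For all $K\ge1$ and $\varepsilon>0$ there is an integer $k\ge2$ such that, for large $a\in8\mathbb N$ and $T\ge a^2$,*
$$e(a,T)\le\tfrac12\quad\Longrightarrow\quad e(ka,t)\le\varepsilon\ \text{ for all }t\ge k^2T/K.$$

*Proof.* Let $S=C_1M^2T$, with $C_1$ a large absolute constant, and assume $a\ge16n$. We first show that
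$$e(a/8,S)\le(3/4)^{M/2}+3Mq_n^{1/3}.\tag{4.3}$$
At time $T$, an infinite path from $\Lambda_n$ lies in $[a/4,\infty)$, in $(-\infty,-a/4]$, or in $(-a/4,a/4)$. By (2.1), one of these is achieved with probability at least $1-q_n^{1/3}$. If it is one of the first two, then (4.3) follows from symmetry, (4.1) and (4.2). So assume it is the third.

Put $r=\lceil\sqrt T\rceil\ge a$. Let $A$ be the event that an infection path *inside* $[-2r,2r]\times[0,T]$ goes from $(-\infty,0]$ at time $0$ to $[a,\infty)$ at time $T$. A path realizing $R(0,0;a,T)$ can be confined to this box, by taking its minimum and maximum with vertical crossings of $[r,2r]$ and $[-2r,-r]$. Corollary 4.4 therefore gives $\mathbb P(A)\ge1/4$ for large $a$.

Consider the time translates of $A$ by $s_i=iC_1MT$, for $0\le i<M$. By Lemma 3.1(b), their boxes satisfy the hypothesis of Theorem 1.3 with $\kappa=1$. At least one of them occurs, except with probability $(3/4)^{M/2}$.

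Except with probability $Mq_n^{1/3}$, for each $i$ there is also an infinite path that starts in $a/2+\Lambda_n$ at time $s_i$ and is in $(a/4,3a/4)$ at time $s_i+T$. If the $i$-th translate of $A$ occurs, its path meets this one, so $R(0,s_i;a/4,s_i+T)$ occurs. By (4.2), the events $R(n,0;0,s_i)$ and $R(a/4,s_i+T;a/4-n,S)$ hold for all $i$, except with probability $2Mq_n^{1/2}$. Now (4.1) gives $R(n,0;a/4-n,S)$, which proves (4.3).

Composing $9k$ such steps and using (4.2) once more, we get, for $t\ge9kS$,
$$e(ka,t)\le9k\big[(3/4)^{M/2}+3Mq_n^{1/3}\big]+q_n^{1/2}.$$
Take $M=\lceil k^{1/4}\rceil$. Choose $k$ so large that $9kS\le k^2T/K$ and $9k(3/4)^{M/2}\le\varepsilon/2$, and then choose $n$ large. ∎

### 4.5. Proof of Proposition 2.4 for $d=1$

Start from Lemma 4.5 with a large $a_0\in8\mathbb N$, and iterate Lemma 4.6 with $K=2$ and $\varepsilon=1/2$. The ratio $T/a^2$ halves at each step until it reaches $1$. Thus, for every large $a$, there is $T\in[a^2,k^2a^2]$ with $e(a,T)\le1/2$.

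One more application of Lemma 4.6, with $K$ large and $\varepsilon$ small, shows that $h(2L,L^2)\to0$. Together with Corollary 4.4, this gives $p(L_0)<\varepsilon_*$ for some $L_0$. By Lemma 2.3 this inequality persists in a neighbourhood of the parameters, and Proposition 4.2 applies. ∎

## 5. Dimensions five and higher

In this section $d\ge5$, and $(\rho,\delta)$ ranges over a fixed compact subset of $(0,\infty)^2$ or of $(0,\infty)\times\{\infty\}$. All constants are uniform over this set. Let $q_n(T)$ be the probability that $\Lambda_n$ does not survive up to time $T$. Our goal is the following criterion.

**Proposition 5.1.** *There is $\varepsilon_*=\varepsilon_*(d)>0$ such that, for every $n$, the following holds for all large $T$. If $q_n(T)\le\varepsilon_*$, then for $A=\{0\}$ and for $A=\Lambda_n$,*
$$\mathbb P(A\text{ survives up to time }T\text{ but not up to time }T^2)\le1/T.$$

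### 5.1. Good points

Let $p_u(y,z)\le Cu^{-d/2}$ be the transition kernel of the walk, and put $\psi(u)=u^{-1.1}$. The assumption $d\ge5$ enters through
$$\psi(u)^2u^{d/2}\ge u^{0.3}.\tag{5.1}$$
Consider a sum of independent variables with values in $[0,Cu^{-d/2}]$, or a Poisson integral of a function with such values. If its mean is bounded, then by Bernstein's inequality and (5.1) a deviation of order $\psi(u)$ has probability at most $Ce^{-cu^{0.3}}$. The same holds if the terms are multiplied by independent mean-one exponential variables. The bound for falling below a given level only improves if the mean is larger.

Let $u_0$ be a large power of two, and $u_j=2^ju_0$.

**Definition 5.2.** A point $(y,s)$ is *$u$-thin* if
$$\sum_{z:\|z-y\|\le u^{0.55}}p_u(y,z)\,\eta_s(z)<\rho\,(1-\psi(u)/4).$$
A point $(x,s)$ is *$u$-bad* if $(y,s)$ is $u$-thin for some $y\in x+\Lambda_{u^2}$. It is *good* if it is $u_j$-bad for no $j$.

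It is *$L$-good* if, for every $j$ with $u_j^{0.55}\le L$, no $(y,s)$ with $y\in x+\Lambda_{\min(u_j^2,2L)}$ is $u_j$-thin. Good points are $L$-good, and being $L$-good depends only on $\eta_s$ in $x+\Lambda_{3L}$.

A curve of duration $f$ is *regular* if it stays within distance $f^2$ of its starting point and contains at least $f^{1/3}$ good points, at times at least $u_0$ apart.

**Lemma 5.3.** *Let $u_0$ be large enough, and $R=f^{500}$. With probability at least $1-Ce^{-f^c}$, every infection path of duration $f$ starting in $\Lambda_R\times[0,R]$ is regular.*

*Proof.* In a time interval of length $u^{-2}$, count only the particles that do not jump. Their contribution to the sum in Definition 5.2 has mean at least $\rho(1-\psi(u)/8)$. Bernstein's inequality and a union bound give
$$\mathbb P\big(\{x\}\times[s,s+1]\text{ contains a }u\text{-bad point}\big)\le Ce^{-cu^{0.3}}.\tag{5.2}$$

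Let $A_r$ be the event that some curve

- starts in $\Lambda_r\times[0,r^2]$;
- runs until it first reaches $\{\|x\|=2r\}$ or time $2r^2$;
- visits only points that are $u_j$-bad for some $u_j\le\sqrt r$.

This event is decreasing, is supported in $\Lambda_{4r}\times[0,2r^2]$, and is empty if $r<u_0^2$.

Fix a large integer $\lambda$, independently of $u_0$. Suppose $A_{\lambda r}$ occurs, and its curve meets no $u_j$-bad point with $\sqrt r<u_j\le\sqrt{\lambda r}$. The curve covers a distance $\lambda r$ or a time $\lambda^2r^2$. Starting from its beginning, and from the moment when it has covered half of this, it realizes two translates of $A_r$. These can be chosen from a fixed family of $C\lambda^{d+2}$ translates, and their supports are far enough apart for Corollary 3.2. With (5.2), this yields
$$\mathbb P(A_{\lambda r})\le C_\lambda\,\mathbb P(A_r)^{3/2}+C_\lambda\exp\{-c\max(\sqrt r,u_0)^{0.3}\}.$$

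Choose $c_0\in(0,0.1]$ with $\lambda^{c_0}\le3/2$, and $\epsilon$ with $C_\lambda\epsilon^{1/2}\le1/2$. If $u_0$ is large, the last term is at most $\frac\epsilon2e^{-(\lambda r)^{c_0}}$ for every $r$. By induction, $\mathbb P(A_r)\le\epsilon e^{-r^{c_0}}$ for all powers $r$ of $\lambda$.

Take such an $r$ of order $f^{1/4}$. Apply a union bound to the translates of $A_r$, and use (5.2) for the scales $u_j>\sqrt r$. With probability at least $1-Ce^{-f^c}$, every curve of duration $2r^2$ starting in $\Lambda_{2R}\times[0,2R]$ contains a good point.

Lemma 2.2 bounds the displacement of an infection path of duration $f$. Cut such a path into $\lceil f^{1/3}\rceil$ equal pieces, and take a good point in the first half of each. ∎

### 5.2. Restarting at the same density

Fix $n$. An *$L$-move* is a Borel set $\mathcal S$ of curves that start in $\Lambda_n$ at time $0$, stay in $\Lambda_L$, and have duration at most $L^{1.7}$. It is *realized from $(x,s)$* if some infection path is the translate by $(x,s)$ of a member of $\mathcal S$. Its *failure probability* $\alpha(\mathcal S)$ is the probability that it is not realized from $(0,0)$ in the equilibrium system.

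**Lemma 5.4** (Restart lemma). *Given $n$ and $\varepsilon>0$, for all large $u_0$ there is $c_1>0$ such that the following holds for every $L\ge u_0$. Start the particles from a deterministic configuration in which $(0,0)$ is $L$-good and the origin holds at least one particle (at least two if $\delta=\infty$). Then there is an event $G\in\mathcal F_{u_0}$, of probability at least $c_1$, such that:*

1. *on $G$, infection paths inside $\Lambda_n$ join $(0,0)$ to every point of $\Lambda_n\times\{u_0\}$;*
2. *conditionally on $G$, every $L$-move $\mathcal S$ is realized from $(0,u_0)$ with probability at least $1-\alpha(\mathcal S)-\varepsilon$.*

*Proof. Step 1: making the seed.* Since the origin is not $u_0$-thin, there are at least $cu_0^{d/2}$ particles in $\Lambda_{u_0^{0.55}}$. Reserve $2|\Lambda_n|+1$ of them, including $\min(2,\eta_0(0))$ particles at the origin. Let $G$ be the event that the following happens during $[0,u_0]$.

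- The particles just selected at the origin do not move. If there is only one, the origin has no healing mark.
- The other reserved particles take positions that leave two on each site of $\Lambda_n$, and a third at the origin.
- The third particle then visits all of $\Lambda_n$ without leaving it, while the others stay still.

Then $\mathbb P(G)\ge c_1(n,u_0)>0$, and item 1 holds. The event $G$ is independent of the unreserved particles and of the marks after time $u_0$.

*Step 2: a slightly thinned equilibrium system.* Write $\psi_j=\psi(u_j)$ and $D_j=\Lambda_{\min(u_j^2,2L)}$. We only need the indices with $u_j\le u_0+L^{1.7}$, and these satisfy $u_j^{0.55}\le L$.

Take a new equilibrium system $\tilde\omega$ of density $\rho$, and give each trajectory $w$ an independent uniform label $U\in[0,1]$. Say that $w$ is *born* at the first time $u_j$ at which $w(u_j)\in D_j$ and $U\le1-\psi_j$. Let $\hat\omega$ consist of the trajectories from their birth onwards. We claim that $\hat\omega$ realizes $\mathcal S$ from $(0,u_0)$ with probability at least $1-\alpha(\mathcal S)-\varepsilon/2$.

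Apply Lemma 2.2 to $\tilde\omega$ with $R=u_j^2$ and $\beta=1/200$, for every $j$. Except on an event whose probability vanishes as $u_0\to\infty$, the following holds for every infection path from $\Lambda_n\times\{u_0\}$ and every $j$. During $[u_j,2u_j]$, the path stays in $\Lambda_{u_j^{1.1}}$ and meets at most $Cu_j^{1.02}$ particles, and each of these moves by at most $u_j^{0.55}$. If the path stays in $\Lambda_L$, these particles are therefore in $D_j$ at time $u_j$.

Condition on $\tilde\omega$ and the marks, and fix one path realizing $\mathcal S$. It is an infection path for $\hat\omega$ provided that, for each $j$, the particles it meets during $[u_j,2u_j]$ have labels at most $1-\psi_j$. This fails with probability at most
$$\sum_jCu_j^{1.02}\psi_j\le Cu_0^{-0.08}.$$
The claim follows for large $u_0$.

*Step 3: embedding $\hat\omega$.* Let $m_j(y)\le\rho$ be the intensity at $(y,u_j)$ of the particles born before time $u_j$. The particles born at time $u_j$ form a Poisson process with intensity
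$$b_j(y)=\big(\rho(1-\psi_j)-m_j(y)\big)\mathbf 1_{D_j}(y).$$
This process is independent of the earlier particles, and all particles of $\hat\omega$ perform independent walks. We now identify the particles of $\hat\omega$ with distinct unreserved particles, by induction on $j$. Set $u_{-1}=0$.

We use soft local times [23, Section 4] in the following form. Independent random sites $Z_i$ with laws $g_i$ can be coupled with a Poisson process of intensity $b$, and with i.i.d. mean-one exponential variables $\xi_i$, so that the Poisson process is contained in the multiset $\{Z_i\}$ whenever $\sum_i\xi_ig_i\ge b$ everywhere.

Suppose the identification has succeeded up to time $u_{j-1}$. Call the unreserved, unidentified particles that started in $\Lambda_{3L}$ *free*. Apply the coupling to their positions at time $u_j$, with $b=b_j$, and interpolate by independent random walk bridges. If it fails, let $\hat\omega$ evolve independently from then on. Both systems have the correct laws.

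To bound the probability of failure, fix $y\in D_j$. Give a particle located at $z$ at time $u_{j-1}$ the weight $p_{u_j-u_{j-1}}(z,y)\le Cu_j^{-d/2}$.

- The total weight of the unreserved particles that started in $\Lambda_{3L}$ is a sum of independent terms. Since $(0,0)$ is $L$-good, its mean is at least $\rho(1-\psi_j/4)-C|\Lambda_n|u_j^{-d/2}\ge\rho(1-\psi_j/3)$.
- The total weight of the particles already born is a Poisson integral with mean $m_j(y)$.

Except with probability $Ce^{-cu_j^{0.3}}$, the first total is at least $\rho(1-\psi_j/2)$ and the second is at most $m_j(y)+\rho\psi_j/4$. The free particles then have total weight at least $b_j(y)+\rho\psi_j/4$. Multiplying by the $\xi_i$ keeps this total above $b_j(y)$, with an error of the same order.

The embedding therefore fails with probability at most $\sum_jCu_j^{2d}e^{-cu_j^{0.3}}\le\varepsilon/2$. When it succeeds, every infection path of $\hat\omega$ is an infection path of the actual system. ∎

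**Lemma 5.5** (Sources). *Let $n,\varepsilon,u_0,c_1,L$ be as in Lemma 5.4, and let the initial configuration be arbitrary. Let $\sigma$ be a stopping time, and let $D$ be a finite union of sets $\{x\}\times[s,s']$ with $s\ge\sigma$. Assign to each point $(x,s)$ an $L$-move $\mathcal S_{x,s}$ with failure probability at most $\alpha$. Both $D$ and the assignment may depend on $\mathcal F_\sigma$.*

*Then there are a stopping time $\tau$ and an $\mathcal F_\tau$-measurable site $x$ with the following properties.*

1. *On $\{\tau<\infty\}$, we have $(x,\tau-u_0)\in D$, and $x+\Lambda_n$ is infected at time $\tau$. Given $\mathcal F_\tau$, the move $\mathcal S_{x,\tau}$ is realized from $(x,\tau)$ with probability at least $1-2(\alpha+\varepsilon)$.*
2. *The probability that $\tau=\infty$, although $D$ contains $N$ infected $L$-good points at times at least $u_0$ apart, is at most $(1-c_1/2)^N$.*

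*The same holds if the infection is restricted to a spatial region containing the $n$-neighbourhood of $D$.*

We call $(x,\tau)$ the *source* found in $D$.

*Proof.* Wait for the first infected $L$-good point $(x,s)\in D$, and apply Lemma 5.4 there. Call the attempt successful if $G$ occurs and the conditional probability, given $\mathcal F_{s+u_0}$, that $\mathcal S_{x,s+u_0}$ is not realized is at most $2(\alpha+\varepsilon)$. By Markov's inequality, success has probability at least $c_1/2$ given $\mathcal F_s$.

After a success, put $\tau=s+u_0$. Otherwise resume the search at time $s+u_0$. On the event in item 2, at least $N$ attempts are made and all fail. ∎

From now on we use Lemma 5.5 with $\varepsilon=\varepsilon_*$, and assume $q_n(T)\le\varepsilon_*$. A *long path* is an infection path that starts in $\Lambda_n$ at time $0$ and lasts until time $T$.

### 5.3. The infection outruns the particles

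**Lemma 5.6.** *Let $\varepsilon_0>0$ be small, and let $\varepsilon_*$ be small in terms of $\varepsilon_0$ and $d$. Then, for every $n$ and all large $T$, with probability at least $1-\varepsilon_0$ some long path satisfies $\|\gamma(\sqrt T)\|\ge2T^{0.3}$.*

*Proof.* We use $L$-moves with $L=T^2$. By Lemma 2.2, confining paths of duration at most $T$ to $\Lambda_L$ has negligible cost. Let $\mathcal P(a,S)$ be the following statement: for each $s\in[S,T/2]$, with probability at least $1-\varepsilon_0$ some long path has $\|\gamma(s)\|_1\ge a$.

We find $k=k(\varepsilon_0,d)$ and $a_0$ such that, whenever $a_0\le a\le S$,
$$\mathcal P(a,S)\Longrightarrow\mathcal P(ka,k^{3/2}S).\tag{5.3}$$
We may assume $k^{3/2}S\le T/2$. Put $s_i=4iS$ and $\varepsilon'=5\varepsilon_*^{2^{-d}}$. Let $J(b,i)$ be the event that an infection path from $\Lambda_n\times\{0\}$ lasts until time $s_i+S$ and has $\|\gamma(s_i)\|_1\ge b$. Below, always $b\le2ka$ and $s_i\le k^{3/2}S$.

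*Finding a source.* Search for a source in
$$D(b,i)=\{y\in\Lambda_L:\|y\|_1\ge b-a/100\}\times[s_i,s_i+S].$$
The probability that $J(b,i)$ occurs and no source is found tends to $0$ as $a\to\infty$.

Indeed, with high probability all sites infected at time $s_i$ lie in $\Lambda_{(k^2S)^2}$. By Lemma 5.3, with high probability the following also holds for every dyadic $r\ge a$: all infection paths of duration $r^{1/10}$ from $\Lambda_r\times\{s_i\}$ are regular. Given the path in $J(b,i)$, take the smallest dyadic $r\ge\max(a,\|\gamma(s_i)\|)$. For large $a$, we have $r^{1/10}\le S$ and $\|\gamma(s_i)\|_1-dr^{1/5}\ge b-a/100$. So $D(b,i)$ contains at least $a^{1/30}$ infected good points at times $u_0$ apart, and Lemma 5.5 applies.

*Holding.* Fix $s\in[s_i+2S,T/2]$. Assign to a source $(y,\tau)$ the move consisting of the curves of duration $T$ whose position at time $s-\tau$ lies in a closed orthant containing $y$. By the square-root trick, its failure probability is at most $\varepsilon_*^{2^{-d}}+o(1)$. Hence, for large $a$,
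$$\mathbb P\big(J(b,i),\text{ and no long path has }\|\gamma(s)\|_1\ge b-a/100\big)\le\varepsilon'.\tag{5.4}$$

*Advancing.* Assign instead the move consisting of the curves of duration $s_{i+1}+S-\tau$ whose position at time $s_{i+1}-\tau$ lies in that orthant and has $\ell^1$ norm at least $a$. By $\mathcal P(a,S)$ and the square-root trick, its failure probability is at most $\varepsilon_0^{2^{-d}}+o(1)$. For small $\varepsilon_0$, it is thus realized from the source with conditional probability at least $1/2$. The outcome is known by time $s_{i+2}$, and success implies $J(b+0.99a,i+1)$.

Now suppose $J(b,i)$ occurs, and let $M=\lceil k^{1/4}\rceil$. Use (5.4) to obtain $J(b-a/100,i')$ for each $i'=i+2,i+4,\dots,i+2M$, and try to advance at each of these indices. The probability that all $M$ sources exist and all $M$ moves fail is at most $2^{-M}$. After a success, use (5.4) again. This gives
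$$\mathbb P\big(J(b,i)\setminus J(b+a/2,\,i+2M+2)\big)\le2^{-M}+3M\varepsilon'.$$

Apply this $2k+2$ times, starting from $J(0,0)$, and finish with (5.4). The total failure probability is at most
$$\varepsilon_*+(2k+2)(2^{-M}+3M\varepsilon')+\varepsilon',$$
and the time required is at most $4S(2k+2)(2M+2)+2S$. Taking first $k$ large and then $\varepsilon_*$ small makes these at most $\varepsilon_0$ and $k^{3/2}S$, respectively. This proves (5.3).

To start the induction, use Lemmas 5.3–5.5 with $n+a_0$ in place of $n$, and with the corresponding $u_0$. If $S_0\ge a_0$ is large, then with high probability survival up to time $T$ produces a source $(y,\tau)$ with $\tau\le S_0$. Its infected box contains $y\pm a_0e_1+\Lambda_n$, where we choose the sign of $y_1$. Assign the holding move centred at this smaller box. This gives $\mathcal P(a_0,S_0)$, with $S_0$ independent of $T$.

Iterating (5.3) gives $\mathcal P(a,\sqrt T)$ with $a\ge cT^{1/3}$, which proves the lemma. ∎

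### 5.4. Steering

Set $t=\sqrt T$ and $f=T^{1/100}$. Let $L$ be the largest integer such that, with probability at least $1-\varepsilon_0$, some long path reaches $\{\|x\|=L\}$ by time $t$. By Lemmas 5.6 and 2.2,
$$t^{0.6}\le L\le T.$$
With probability greater than $\varepsilon_0$, no long path reaches $\{\|x\|=L+1\}$ by time $t$. So (2.1) shows that, except with probability $\varepsilon_*/\varepsilon_0$, some long path stays in $\Lambda_L$ until time $t$. We assume $\varepsilon_*\le\varepsilon_0^2$.

For each closed orthant $O$, consider the following $2L$-moves.

- *Top move:* the curve stays in $\Lambda_L$ until time $t$, and is then in $O$.
- *Side move $i$:* the curve first reaches $\{\|x\|=L\}$ by time $t$, at a point of $O$ with $|x_i|=L$.

In both cases we require the curve to continue for a further time $3f$, within distance $3f^2$ of the point reached. We call this final part its *tail*. By the square-root trick and Lemma 2.2, each move has failure probability at most $\alpha=2\varepsilon_0^{1/(d2^d)}$ for large $T$.

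Put $M=50(d+1)$.

**Lemma 5.7.** *Let $\varepsilon_1>0$. If $\varepsilon_0$ is small in terms of $\varepsilon_1$ and $d$, the following holds for large $T$.*

*Start from any configuration, with a finite set $X$ of infected sites. Count only infection paths inside a lattice box $\mathcal C\supset X+\Lambda_{40L}$. Let $\mathcal R$ be the event that all infection paths of duration $f$ in $\mathcal C\times[0,(M+1)t]$ are regular, with "$2L$-good" in place of "good". Let $z(\cdot)$ be a function with $\|z(x)-x\|\le16L$ on $X+\Lambda_{f^2}$.*

*Then there is an $\mathcal F_{2f}$-measurable site $x_*$ such that the following event has probability at most $\varepsilon_1/2$: the set $X$ survives up to time $f$ and $\mathcal R$ occurs, but no infection path from $X$ lies in $z(x_*)+\Lambda_{4L}$ throughout $[Mt,Mt+f]$.*

*Proof.* Search for a first source in $(X+\Lambda_{f^2})\times[0,f]$. Let $x_*$ be its position, chosen arbitrarily if there is none, and put $z=z(x_*)$. Successive sources are assigned the side moves $1,\dots,d$ and then the top move, in repeated rounds. At a source located at $x$, we use an orthant $O$ containing $z-x$.

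After a source $(x,\tau)$, search for the next one within distance $3f^2$ of the possible endpoints of its move, that is, the points at which a tail may begin. The time window is $[\tau,\tau+t+f]$ after a side move, and $[\tau+t,\tau+t+f]$ after a top move. The first source with time at least $Mt-t-2f$ is the last one, and it is assigned a top move.

If a move is realized and $\mathcal R$ occurs, its tail provides $f^{1/3}$ infected $2L$-good points in the search region. The same is true of the first search if $X$ survives up to time $f$. Each round lasts at least $t$, so there are at most $(M+2)(d+1)$ sources. By Lemma 5.5, the probability that the procedure breaks down, while $X$ survives up to time $f$ and $\mathcal R$ occurs, is at most
$$(M+2)(d+1)\big[2(\alpha+\varepsilon_*)+(1-c_1/2)^{f^{1/3}}\big]\le\varepsilon_1/2.$$

Suppose it does not break down. Consecutive sources are at most $t+2f$ apart in time, so at least $20$ rounds are completed. Let $\Delta_i$ be the distance to $z$ in coordinate $i$. Up to an error $3f^2$, any move leaves this distance at most $\max(\Delta_i,L)$, and side move $i$ leaves it at most $\max(\Delta_i-L,L)$. The errors add up to at most $L$.

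All sources are therefore within $17L$ of $z$, so the procedure stays inside $\mathcal C$. The last source is within $2L$ of $z$, and its time is at most $Mt$. Its move lasts $t+3f$ and gives the required path. ∎

### 5.5. Proof of Proposition 5.1

Fix $A\in\{\{0\},\Lambda_n\}$, and consider the infection started from $A$. Put $t_m=mMt$, and tile $\mathbb Z^d$ by the cells $C_v=10Lv+[-5L,5L)^d$. Call $(v,m)$ *occupied* if an infection path from $A$ is in $C_v$ at time $t_m$ and lasts until time $t_m+f$.

Let $\mathcal E$ be the event that both of the following hold in $\Lambda_{T^5}\times[0,T^5]$:

- all infection paths of duration $f$ that start there are regular;
- no particle moves more than $L$ in a time interval of length $(M+1)t$ during which it visits $\Lambda_{T^5}$.

Since $L\ge t^{0.6}$, Lemmas 2.2 and 5.3 give $\mathbb P(\mathcal E^c)\le Ce^{-T^c}$.

*An oriented percolation.* For each $(v,m)$, consider the system formed only by the particles in $10Lv+\Lambda_{60L}$ at time $t_m$. Apply Lemma 5.7 to it from time $t_m$, with

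- $X$ the set of sites of $C_v$ that are infected in the full system at time $t_m$;
- $\mathcal C=10Lv+\Lambda_{45L}$;
- each of the two constant targets $z=10L(v\pm e_1)$.

Call $(v,m)$ *closed* if either exceptional event occurs, and *open* otherwise.

On $\mathcal E$, this subsystem agrees with the full system in $10Lv+\Lambda_{59L}$ for a time $(M+1)t$. Thus, on $\mathcal E$ and up to time $T^2$,
$$(v,m)\text{ occupied and open}\ \Longrightarrow\ (v\pm e_1,m+1)\text{ occupied}.\tag{5.5}$$

Given $\mathcal F_{t_m}$, the site $(v,m)$ is closed with probability at most $\varepsilon_1$, and its state is known by time $t_{m+2}$. Sites of layer $m$ at mutual distance at least $13$ use disjoint sets of particles and marks, so they are conditionally independent. Consequently, if $S$ is a finite set of sites in a plane $(v+\mathbb Ze_1)\times\{m,m+1,\dots\}$, then
$$\mathbb P(\text{all sites of }S\text{ are closed}\mid\mathcal F_{t_m})\le\varepsilon_1^{|S|/26}.$$

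We apply the contour argument of [9, Section 10]. A finite oriented open cluster that rises $N$ layers is surrounded by a contour of some length $\ell\ge N$. There are at most $C3^\ell$ contours of length $\ell$, and each determines at least $c\ell$ closed sites. We can therefore fix $\varepsilon_1=\varepsilon_1(d)\le1/4$ so that, given $\mathcal F_{t_m}$, the cluster of $(v,m)$

- is finite with probability at most $1/4$;
- is finite and rises at least $N$ layers with probability at most $C2^{-N}$.

This choice determines $\varepsilon_0$, and then $\varepsilon_*$, as functions of $d$.

*Repeated trials.* Let $N=\lfloor T^{1/5}\rfloor$ and $m_i=i(N+2)$. Then $t_{m_N}\le T$ for large $T$. For each $i<N$, apply Lemma 5.7 to the full system at time $t_{m_i}$. Take $X$ to be the infected part of $\Lambda_{T^3}$, take $\mathcal C=\Lambda_{T^4}$, and let $z(x)$ be the centre of the cell containing $x$. This selects a cell $v_i$ before time $t_{m_i+1}$.

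Say that trial $i$ *fails early* if the exceptional event of the lemma occurs, or if the cluster of $(v_i,m_i+1)$ does not reach layer $m_i+N$. This has probability at most $1/2$ given $\mathcal F_{t_{m_i}}$, and is decided by time $t_{m_{i+1}}$. So all trials fail early with probability at most $2^{-N}$. The probability that some trial does not fail early and yet has a finite cluster is at most $CN2^{-N}$.

Outside these two events, some trial avoids the exceptional event and has an infinite cluster. If $\mathcal E$ occurs and $A$ survives up to time $T$, then the root of that cluster is occupied. By (5.5), $A$ survives up to time $T^2$. The total error is at most $Ce^{-T^c}+2^{-N}+CN2^{-N}\le1/T$ for large $T$. ∎

### 5.6. Proof of Proposition 2.4 for $d\ge5$

Suppose $\theta(\rho_0,\delta_0)>0$, and fix a compact neighbourhood of these parameters. By ergodicity, there is $n$ such that $q_n(T)\le\varepsilon_*/4$ for all $T$ at $(\rho_0,\delta_0)$. Choose $T_0\ge4/\varepsilon_*$ so large that Proposition 5.1 applies to all $T\ge T_0$. By Lemma 2.3, $q_n(T_0)\le\varepsilon_*/2$ on a smaller neighbourhood.

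Set $T_{j+1}=T_j^2$. On that neighbourhood, Proposition 5.1 with $A=\Lambda_n$ gives inductively
$$q_n(T_j)\le q_n(T_0)+\sum_{i<j}T_i^{-1}\le\varepsilon_*.$$
The same proposition with $A=\{0\}$ then gives $0\le\theta_{T_j}-\theta\le2/T_j$ throughout the neighbourhood. ∎

## 6. Concluding remarks and open questions

Our two arguments treat the dependence between a restart point and its environment in different ways. In dimension one, planarity lets any surviving path borrow the behaviour of paths from deterministic points. In high dimensions, the particles forget the restart point faster than a path uses them. We have no substitute for these mechanisms in the remaining dimensions.

**Problem 6.1.** Does the critical infection die out for $d\in\{2,3,4\}$?

The Poisson structure enters through the FKG inequality, Theorem 1.3 and the thinning in Lemma 5.4. We do not know analogues of these for interacting particles.

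**Problem 6.2.** Does Theorem 1.1 hold for all the zero-range processes of [1]?

**Problem 6.3.** At the critical density, does $\theta_T$ decay as a power of $T$?

## Appendix A. Deferred proofs for the particle system

*Proof of Lemma 2.2.* The number of particles visiting $\{x\}\times[j,j+2]$ is Poisson with mean at most $3\rho$. A union bound proves item 1. It also shows that, with the required probability, all occupation numbers in $\Lambda_{2R}\times[0,2R]$ are at most $M=R^{\beta/2}$.

For item 2, fix a site and an integer $j$. Count the sequences of $k$ particle jumps at increasing times in $[j,j+2]$ such that the first leaves that site, each later one leaves the site reached by the previous one, and each leaves a site holding at most $M$ particles. Jumps out of such a site occur at rate at most $M$. The expected count is therefore at most $(2M)^k/k!$. Take $k=\lceil R^\beta\rceil$ and use a union bound.

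For item 3, a walk moves more than $t^{0.55}/2$ in time $t+2$ with probability at most $Ce^{-ct^{0.1}}$. It suffices to sum such bounds over sites and over intervals with integer endpoints. ∎

*Proof of Lemma 2.3.* An event supported in a box depends on Poisson processes of finite total intensity, whose laws are continuous in total variation. When $\delta=\infty$, only the particles are random. This proves the first statement, with a modulus of continuity in $\rho$ that does not depend on $\delta$.

By Lemma 2.2, survival up to time $T$ is approximated, locally uniformly in the parameters, by survival inside a large box. It remains to let $\delta\to\infty$ in such a box. The jumps of the particles cut $[0,T]$ into finitely many intervals of positive length, on each of which every infection path is constant. With probability tending to one, every site of the box has a mark in every such interval. The infection paths defined on $[0,T]$ are then the same as for $\delta=\infty$. ∎
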